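# Abundance of invariant pure states of local $C^*$-dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $C^*$-dynamical system in which distant observables commute, we prove that the invariant pure states and the invariant factor states have the same weak$^*$-closure. The group may be any countably infinite amenable group, $\mathbf R^d$ or the Euclidean group, combined with a compact internal symmetry. For continuous quantum systems with the split property the approximation holds locally in norm.

## 1 Introduction

An action of an amenable group on a unital $C^*$-algebra always has extremal invariant states, but it need not have an invariant pure state. Bratteli, Kishimoto and Robinson [BKR] asked which structural properties of a system make invariant pure states abundant. There is one obvious restriction. A pure state is a factor state, so only limits of invariant factor states can be approximated by invariant pure states. In statistical mechanics the invariant factor states are the homogeneous phases. They are usually easy to find, whereas purity is hard to verify.

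For compact groups, density of the invariant pure states characterizes the quasi-product actions [BKR], for which Izumi [Izu] has given a usable criterion. For non-compact groups the known density theorems depend on a tensor product structure. Fannes, Nachtergaele and Werner [FNW] treated spin chains by means of finitely correlated states. Their result was extended in [BKR] to chains of prime AF-algebras, and the case of $\mathbf Z^d$ was posed there as a problem. Further families of invariant pure states on chains appear in [FZ] and [LY].

We show that locality alone makes the obvious restriction the only one: *every invariant factor state of a local system is a limit of invariant pure states*. The algebra need not be simple, nuclear or a tensor product. The result appears to be new even for a single automorphism.

Section 2 proves this theorem and shows that locality cannot be replaced by asymptotic abelianness. Section 3 gives a criterion for the invariant pure states to be dense in all invariant states. It covers the continuous Fermi gas, tensor powers of arbitrary prime algebras, and spin systems with any compact internal symmetry. We also show that amenability is necessary there. Section 4 treats nets of von Neumann algebras, such as the Bose gas and quantum field theories with the split property.

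The proof is a category argument. We tile the group and purify the state on each tile without changing its local expectation values. Averaging over the tilings restores invariance. An entropy estimate shows that, for tilings of low complexity, the averaging does not spoil approximate purity.

## 2 Approximation of invariant factor states by invariant pure states

Throughout, $\mathfrak A$ is a separable unital $C^*$-algebra and $\alpha$ is a strongly continuous action of a group of one of the following forms:

* **(G1)** $G=\Gamma\times C$, where $\Gamma$ is a countably infinite amenable group;
* **(G2)** $G=\mathbf R^d\rtimes C$, where $d\ge1$ and $C$ acts through a continuous homomorphism into $O(d)$.

Here $C$ is a compact metrizable group, possibly trivial. These groups are unimodular, and $|\cdot|$ denotes Haar measure. Bounded means relatively compact.

The system is *local* if there are unital $C^*$-subalgebras $\mathfrak A_\Lambda$, indexed by the bounded sets $\Lambda\subseteq G$, such that

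1. $\mathfrak A_\Lambda$ increases with $\Lambda$, and $\bigcup_\Lambda\mathfrak A_\Lambda$ is dense;
2. $\alpha_g(\mathfrak A_\Lambda)=\mathfrak A_{g\Lambda}$;
3. the algebras of disjoint sets commute.

Elements of $\bigcup_\Lambda\mathfrak A_\Lambda$ are called local. A net indexed by subsets of $\Gamma$ or $\mathbf R^d$ fits this definition if one assigns to $\Lambda$ the algebra of the interior of $\{p:\{p\}\times C\subseteq\Lambda\}$.

**Theorem 2.1.** *Let $(\mathfrak A,G,\alpha)$ be local. Then the invariant pure states form a dense $G_\delta$ in the weak$^*$-closure of the invariant factor states. In particular, there is an invariant pure state if and only if there is an invariant factor state.*

**Remark 2.2.** Locality can be stated without a net. It holds exactly when $\mathfrak A$ is generated by self-adjoint elements $y_1,y_2,\dots$ with $[y_n,\alpha_g(y_m)]=0$ for $g$ outside a compact set $D_{nm}$. Indeed, put $K_n=\{e\}\cup\bigcup_{m\le n}D_{nm}$ and let $\mathfrak A_\Lambda$ be generated by $1$ and the $\alpha_g(y_n)$ with $gK_n\subseteq\Lambda$.

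**Remark 2.3.** Factor states cannot be replaced by extremal invariant states, as the shift on $C(\{0,1\}^{\mathbf Z})$ shows.

The proof requires several lemmas. The first provides a measure of purity. For a state $\varphi$ and $x=x^*$ set
$$\beta_\varphi(x)=\inf\{\varphi(a):a\in\mathfrak A,\ a\ge x,\ a\ge -x\}.$$
We write $\beta^{\mathfrak B}_\varphi$ when $x$ and $a$ are taken in a unital subalgebra $\mathfrak B$. Thus $\beta_\varphi\le\beta_\varphi^{\mathfrak B}$ on $\mathfrak B$.

**Lemma 2.4.** *One has*
$$\beta_\varphi(x)=\max\{\varphi_+(x)-\varphi_-(x):\varphi_\pm\ge0,\ \varphi_++\varphi_-=\varphi\}.\tag{1}$$
*Let $\mathcal E$ be a set of states which is a Baire space in the weak$^*$-topology. Suppose that a dense set of $\omega\in\mathcal E$ has the following property: for each finite set $\mathfrak F$ of local self-adjoint contractions annihilated by $\omega$, and each $\varepsilon>0$, there is a $\varphi\in\mathcal E$ with $\beta_\varphi(x)<\varepsilon$ for all $x\in\mathfrak F$. Then the pure states in $\mathcal E$ form a dense $G_\delta$ in $\mathcal E$.*

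**Proof.** The function $q(u,v)=\inf\{\varphi(a):a\ge u,\ a\ge v\}$ is sublinear on pairs of self-adjoint elements. The linear functionals it dominates are the maps $\varphi_+(u)+\varphi_-(v)$ with $\varphi_\pm$ as in (1). Hence (1) follows from the Hahn–Banach theorem.

In particular $\beta_\varphi$ is a seminorm with $|\varphi(x)|\le\beta_\varphi(x)\le\|x\|$. Moreover $\varphi$ is pure exactly when $\beta_\varphi(x-\varphi(x)1)=0$ for a dense set of $x$. By its definition, $\beta_\varphi(x)$ is upper semicontinuous in $\varphi$. So the sets
$$\{\varphi\in\mathcal E:\beta_\varphi(x-\varphi(x)1)<1/n\}$$
are open. For local $x$ they are dense by hypothesis, because $\beta_\varphi(y-\omega(y)1)<\varepsilon$ implies both $|\varphi(y)-\omega(y)|<\varepsilon$ and $\beta_\varphi(y-\varphi(y)1)<2\varepsilon$. Now intersect over $n$ and a countable dense set of local $x$. $\square$

We next recall two standard facts on factor states (compare [BR] and [AP]). A bounded sequence $(z_n)$ in $\mathfrak A$ is *central* if $\|[z_n,a]\|\to0$ for all $a$.

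**Lemma 2.5.** *Let $\omega$ be a state with cyclic representation $(\pi,\Omega)$.*

(i) *If $\omega$ is a factor state, $\omega(x)=0$ and $\varepsilon>0$, there is a compact $K\subseteq G$ such that $|\langle\Omega,z\pi(x)\Omega\rangle|\le\varepsilon$ for all contractions $z\in\pi(\mathfrak A)''\cap\pi(\mathfrak A_K)'$.*

(ii) *$\omega$ is a factor state if and only if $\omega(xz_n)-\omega(x)\omega(z_n)\to0$ for all local $x$ and all central sequences $(z_n)$.*

**Proof.** Part (i) and the necessity in (ii) hold because the relevant weak cluster points lie in the centre of $\pi(\mathfrak A)''$.

For sufficiency, let $z$ be central in $\mathfrak A^{**}$, and take a bounded net in $\mathfrak A$ converging $\sigma$-weakly to $z$. Its commutators with elements of $\mathfrak A$ tend weakly to zero. Given $x$, suitable convex combinations therefore form a central sequence with $\omega(z_n)\to\omega(z)$ and $\omega(xz_n)\to\omega(xz)$. Hence $\omega(xz)=\omega(x)\omega(z)$, and $\pi(z)$ is a scalar. $\square$

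Let $(\Sigma,m)$ be a probability space. An *$\eta$-commuting family* is a measurable family $(x_s)_{s\in\Sigma}$ of self-adjoint contractions, with norm-precompact range, such that
$$\int\|[x_s,x_t]\|\,dm(t)\le\eta\qquad\text{for all }s.$$
The joint numerical range of such a family is nearly convex.

**Lemma 2.6.** *Let $(x_s)$ be an $\eta$-commuting family on a Hilbert space $\mathcal H$, and let $\rho$ be a state of $B(\mathcal H)$. Then*
$$\inf_{\|\psi\|=1}\int\big(\langle\psi,x_s\psi\rangle-\rho(x_s)\big)^2\,dm(s)\le2\eta^{2/3}.$$

**Proof.** Put $y_s=x_s-\rho(x_s)1$. Denote the integral by $\Phi(\psi)$ and its infimum by $\kappa$, and assume $\kappa>0$. Pass to an ultrapower of $\mathcal H$. The infimum is unchanged and is now attained, at $\psi$ say. Set
$$Y=\int\langle\psi,y_s\psi\rangle\,y_s\,dm(s)\in B(\mathcal H).$$
Then $\langle\psi,Y\psi\rangle=\kappa$, $\rho(Y)=0$ and $\|[y_s,Y]\|\le2\eta$.

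For a unit vector $\phi\perp\psi$ write $d_s=\langle\phi,y_s\psi\rangle$. Expansion gives
$$\Phi(\psi\cos t+\phi\sin t)=\kappa+4t\operatorname{Re}\langle\phi,Y\psi\rangle+2t^2\Big(2\!\int(\operatorname{Re}d_s)^2dm+\langle\phi,Y\phi\rangle-\kappa\Big)+O(t^3).$$
The first order term vanishes for all $\phi$, so $Y\psi=\kappa\psi$.

The minimum $\lambda$ of the spectrum of $Y$ satisfies $\lambda\le\rho(Y)=0$, and it is an eigenvalue in the ultrapower. Take $\phi$ to be a corresponding unit eigenvector. Then $\phi\perp\psi$ and $(\kappa-\lambda)d_s=\langle\phi,[y_s,Y]\psi\rangle$, so $|d_s|\le2\eta/\kappa$. The second order term is non-negative, whence $\kappa\le\kappa-\lambda\le8\eta^2/\kappa^2$. $\square$

An *operation* in a unital subalgebra $\mathfrak B\subseteq\mathfrak A$ is a map $T(a)=\sum_jk_j^*ak_j$ on $\mathfrak A$, with finitely many $k_j\in\mathfrak B$ and $\sum_jk_j^*k_j=1$. It is a bimodule map over $\mathfrak B'\cap\mathfrak A$.

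**Lemma 2.7.** *Let $(x_s)$ be an $\eta$-commuting family in $\mathfrak B$. Let $\omega$ be a state of $\mathfrak B$ with central measure $\nu$, and let $f$ be a continuous function on the states of $\mathfrak B$. Suppose that for $\nu$-almost every $\varphi$ there is a state $\rho$, vanishing on $\ker\pi_\varphi$, with*
$$\int|\rho(x_s)|\,dm(s)\le f(\varphi).\tag{2}$$
*Then*
$$\inf_T\int\beta^{\mathfrak B}_{\omega\circ T}(x_s)\,dm(s)\le\int f\,d\nu+2\eta^{1/3},$$
*where $T$ runs over the operations in $\mathfrak B$.*

**Proof.** Fix $\delta>0$ and a factor state $\varphi$ for which (2) holds. As $\mathfrak B$ is separable, $\ker\pi_\varphi$ is the kernel of an irreducible representation. Applying Lemma 2.6 in this representation gives a pure state $\psi$, vanishing on $\ker\pi_\varphi$, with
$$\int|\psi(x_s)|\,dm\le f(\varphi)+2\eta^{1/3}+\delta.$$
By the excision theorem for pure states ([AAP], Proposition 2.2; compare [BKR], Lemma 2.4), there is a positive contraction $b\in\mathfrak B$ with
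$$\psi(b)=1,\qquad\|b(x_s-\psi(x_s)1)b\|\le\delta\quad\text{for all }s.$$
The states $\varphi'$ with $\pi_{\varphi'}((b-\frac12)_+)\ne0$ and $f(\varphi')>f(\varphi)-\delta$ form an open neighbourhood of $\varphi$.

Countably many of these neighbourhoods cover a set of full measure. Denote their data by $\psi_n,b_n$, and shrink them to disjoint Borel sets $E_n$ of total measure one. Let $z_n$ be the corresponding central projections of $\mathfrak N=\pi_\omega(\mathfrak B)''$, and put
$$p_n=z_n\,1_{(1/2,1]}(\pi_\omega(b_n)).$$
The definition of the neighbourhoods ensures that $p_n$ has central support $z_n$. The excision estimate gives $\|p_n\pi_\omega(x_s)p_n\|\le|\psi_n(x_s)|+4\delta$.

Since $p=\sum_np_n$ has central support $1$, there are partial isometries $v_j\in p\mathfrak N$ with $\sum_jv_j^*v_j=1$. The normal state $\omega_1=\sum_j\omega(v_j^*\cdot v_j)$ is supported by $p$, and $\omega_1(z_n)=\nu(E_n)$. Every positive functional dominated by $\omega_1$ is also normal and supported by $p$. Hence (1) gives
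$$\int\beta^{\mathfrak B}_{\omega_1}(x_s)\,dm\le\sum_n\nu(E_n)\int|\psi_n(x_s)|\,dm+4\delta\le\int f\,d\nu+2\eta^{1/3}+6\delta.$$

Finally, by Kaplansky's theorem, approximate the column $(v_1,\dots,v_J)$ strongly by columns $(k_1,\dots,k_J)$ over $\mathfrak B$ of norm at most one. Adjoin $k_0=(1-\sum k_j^*k_j)^{1/2}$. Letting $J$ grow, we obtain operations $T_n$ with $\omega\circ T_n\to\omega_1$. Upper semicontinuity and Fatou's lemma complete the proof. $\square$

We now apply operations throughout $G$. A *shape* is a set $S=S_0\times C$, where $S_0$ is a non-empty finite subset of $\Gamma$ or a cube $[0,L)^d$ with $L\in\mathbf N$. For compact $K$ put
$$S^K=\{s\in S:sK\subseteq S\}.$$
Given a finite set $\mathcal S$ of shapes, a *packing* is a set $\zeta$ of pairs $(c,S)\in G\times\mathcal S$ whose *tiles* $cS$ are disjoint and locally finite. It is a *tiling* if the tiles cover $G$. The group acts on packings by left translation.

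Choose an operation $T_S$ in $\mathfrak A_S$ for each $S\in\mathcal S$, and define
$$T_\zeta=\prod_{(c,S)\in\zeta}\alpha_c\,T_S\,\alpha_c^{-1}.$$
The factors commute, and on $\mathfrak A_M$ only the tiles meeting $M$ contribute. Thus $T_\zeta$ is a well-defined unital completely positive map. For an invariant state $\omega$ put $\omega_\zeta=\omega\circ T_\zeta$. Then $\omega_\zeta\circ\alpha_g=\omega_{g^{-1}\zeta}$.

**Lemma 2.8.** *Let $K$ be compact and $\varepsilon>0$. There is a finite set $\mathcal S$ of shapes with $|S^K|\ge(1-\varepsilon)|S|$, and a non-empty compact metrizable $G$-space $\Xi$ of tilings by these shapes, with the following properties.*

(i) *The map $\xi\mapsto T_\xi(a)$ is continuous for every $a$ and every choice of the $T_S$.*

(ii) *Let $M$ be bounded, $h_1,\dots,h_N\in C(\Xi)$ and $\delta>0$. There are $g_1,\dots,g_n\in G$ with the $g_kM$ disjoint, and a Borel partition of $\Xi$ into at most $e^{\delta n}$ cells, such that every function $\xi\mapsto h_t(g_k^{-1}\xi)$ varies by at most $\delta$ on each cell.*

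**Proof.** In case (G1) we use the theorem of Downarowicz, Huczek and Zhang [DHZ]. For each finite $K_0\subseteq\Gamma$ and $\varepsilon_0>0$, it provides a tiling of $\Gamma$ by left translates of finitely many finite sets $S_0$ with $|S_0K_0\,\triangle\,S_0|<\varepsilon_0|S_0|$, whose orbit closure $\Xi_0$ has topological entropy zero. Take $\Xi=\Xi_0\times C$, where the second coordinate is the common $C$-component of the elements $c$. Then (i) is clear.

Let $W$ run through a right Følner sequence of $\Gamma$. A maximal set of $g_k\in W$ with the $g_kM$ disjoint has cardinality at least a fixed positive multiple of $|W|$. Up to $\delta$, the values $h_t(g_k^{-1}\xi)$ are determined by a fixed finite partition of $C$ and the pattern of $\xi$ on $WM_0$, for a fixed finite $M_0$. There are $e^{o(|W|)}$ such patterns, which proves (ii).

In case (G2), take one large cube and let $\Xi$ be the orbit of the periodic tiling. Thus $\Xi=G/L\mathbf Z^d\cong C\times(\mathbf R^d/L\mathbf Z^d)$, and (i) follows from covariance. Let $g_k$ be translation by $kv$, with $v$ fixed and long. Then $g_k^{-1}$ acts by $(R,u)\mapsto(R,u-kR^{-1}v)$. Refine a fixed fine partition of $\Xi$ by a partition of $O(d)$ into sets of diameter a small multiple of $1/n$. This gives polynomially many cells in $n$, and (ii) follows. $\square$

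For an invariant probability measure $\mu$ on $\Xi$, define the invariant state
$$\omega_\mu=\int\omega_\xi\,d\mu(\xi).$$
Since $\beta_\varphi(x)$ is concave in $\varphi$, mixing states usually increases it. The next lemma shows that this mixture does not. The reason is that the tiling can be inferred from distant measurements. The information estimate is adapted from the analysis of Thompson sampling by Russo and Van Roy [RV].

**Lemma 2.9.** *For every local $x=x^*$ one has $\beta_{\omega_\mu}(x)\le\int\beta_{\omega_\xi}(x)\,d\mu(\xi)$.*

**Proof.** Choose local elements $a_1,a_2,\dots$ dense in $\{a:a\ge\pm x\}$. They are positive. Fix $N$ and a bounded $M$ with $x,a_1,\dots,a_N\in\mathfrak A_M$. Put
$$R=1+\sum_{t=1}^N\|a_t\|,\qquad f_t=a_t/R\quad(1\le t\le N),\qquad f_0=1-\sum_{t=1}^Nf_t\ge0.$$
Apply Lemma 2.8(ii) to $h_t(\xi)=\omega_\xi(a_t)$, and let $\Theta(\xi)$ be the cell containing $\xi$. For each cell and each $k$, choose $t_k(\Theta)\in\{1,\dots,N\}$ such that on the cell
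$$h_{t_k(\Theta)}(g_k^{-1}\xi)\le\min_{t\le N}h_t(g_k^{-1}\xi)+2\delta.$$

Define random variables $\xi,Y_1,\dots,Y_n$ with joint law
$$\omega_\xi\big(\alpha_{g_1}(f_{y_1})\cdots\alpha_{g_n}(f_{y_n})\big)\,d\mu(\xi).$$
This is a probability measure because the factors commute. Invariance of $\mu$ gives, for each $k$,
$$R\,\mathbf P\big(Y_k=t_k(\Theta)\big)\le\int\min_{t\le N}h_t\,d\mu+2\delta.\tag{3}$$
By the chain rule for mutual information,
$$\sum_{k=1}^n I(Y_k;\Theta\mid Y_{<k})\le H(\Theta)\le\delta n.$$
Fix a $k$ whose term is at most $\delta$. Given $Y_{<k}$, let $\Theta'$ have the conditional law of $\Theta$ and be conditionally independent of $Y_k$. Pinsker's inequality gives
$$\mathbf P\big(Y_k=t_k(\Theta')\big)\le\mathbf P\big(Y_k=t_k(\Theta)\big)+\delta^{1/2}.\tag{4}$$

Set
$$z_t=\sum_{y}\mathbf P\big(t_k(\Theta)=t\mid Y_{<k}=y\big)\prod_{j<k}\alpha_{g_j}(f_{y_j}),$$
choosing the conditional law arbitrarily when $y$ has probability zero. The $z_t$ are positive, sum to $1$ and commute with $\mathfrak A_{g_kM}$. Therefore
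$$a=\sum_{t=1}^Nz_t\,\alpha_{g_k}(a_t)\ge\pm\alpha_{g_k}(x),\qquad\omega_\mu(a)=R\,\mathbf P\big(Y_k=t_k(\Theta')\big).$$
Invariance of $\omega_\mu$, together with (3) and (4), yields
$$\beta_{\omega_\mu}(x)\le\int\min_{t\le N}\omega_\xi(a_t)\,d\mu(\xi)+2\delta+R\delta^{1/2}.$$
Let $\delta\to0$ and then $N\to\infty$. $\square$

The state $\omega_\mu$ need not be a factor state. We remove its long-range order with a random partition of the type introduced by Linial and Saks [LS].

**Lemma 2.10.** *If $\omega$ is an invariant factor state, then $\mu$ can be chosen so that $\omega_\mu$ is a weak$^*$-limit of invariant factor states.*

**Proof.** Let $F_n$ be the product of $C$ with the $n$-th set of a left Følner sequence of $\Gamma$, or with the ball of radius $n$ about $0$. For every compact $B\ni e$,
$$\Big|\bigcap_{b\in B}bF_n\Big|\Big/|BF_n|\to1.\tag{5}$$
Fix $\xi_0\in\Xi$. After passing to a subsequence, $|F_n|^{-1}\int_{F_n}\delta_{c\xi_0}\,dc$ converges to an invariant measure $\mu$.

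Take a Poisson process on $G\times[0,1]$ with intensity $n|F_n|^{-1}dc\,dt$. Assign $g\in G$ to the point $(c,t)$ with $c\in gF_n$ and least $t$, if there is one. For each point $(c,t)$, retain those tiles of $c\xi_0$ which are entirely assigned to it. The retained tiles form a random packing $\zeta$ with invariant law. Hence $\omega^{(n)}=\mathbf E\,\omega_\zeta$ is an invariant state.

Let $D$ be a compact set containing every $S^{-1}S$, $S\in\mathcal S$. Let $x\in\mathfrak A_M$, with $M\ni e$ compact, and put $B=MD$. Every tile meeting $M$ lies in $B$. By (5), with probability tending to one the earliest Poisson point in $BF_n$ exists and has $c\in\bigcap_{b\in B}bF_n$. On this event $c$ is uniformly distributed in that intersection, and $\omega_\zeta(x)=\omega_{c\xi_0}(x)$. It follows that $\omega^{(n)}\to\omega_\mu$.

It remains to show that $\omega^{(n)}$ is a factor state. Let $(z_j)$ be a central sequence. For compact $M'\supseteq B$, let $\zeta'$ consist of the tiles of $\zeta$ which miss $M'$. Only finitely many tiles have been removed, and $z_j$ asymptotically commutes with the coefficients of their operations. Moreover $T_\zeta(x)\in\mathfrak A_{M'}$, and $T_{\zeta'}$ is an $\mathfrak A_{M'}$-bimodule map. So, for each $\zeta$,
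$$\|T_\zeta(xz_j)-T_\zeta(x)T_{\zeta'}(z_j)\|\to0,\qquad\|T_\zeta(z_j)-T_{\zeta'}(z_j)\|\to0.$$
As $M'$ is arbitrary, the second relation and the bimodule property show that $(T_\zeta(z_j))$ is central. Lemma 2.5(ii) for $\omega$ now gives
$$\omega_\zeta(xz_j)-\omega_\zeta(x)\,\omega_{\zeta'}(z_j)\to0.$$

Take $M'=BF_nF_n^{-1}$. Then $\omega_\zeta(x)$ depends only on the Poisson points in $BF_n$, and $\zeta'$ only on the points outside this set. So the two are independent. Taking expectations gives $\omega^{(n)}(xz_j)-\omega^{(n)}(x)\omega^{(n)}(z_j)\to0$, and Lemma 2.5(ii) applies. $\square$

We combine the estimates in a form which will also serve in Section 3.

**Proposition 2.11.** *Let $\omega$ be an invariant state, $\Lambda$ a compact set, $\mathfrak F\subseteq\mathfrak A_\Lambda$ a non-empty finite set of self-adjoint contractions, and $0<\varepsilon<1/2$. For a compact $K\supseteq\Lambda$ and a shape $S$ with $|S^K|>0$, consider the family*
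$$\alpha_s(x)\in\mathfrak A_S,\qquad(x,s)\in\mathfrak F\times S^K,$$
*with the uniform probability measure. Suppose that, for all sufficiently large $K$ and all such $S$, this family and $\omega|_{\mathfrak A_S}$ satisfy condition (2) of Lemma 2.7 with $\int f\,d\nu\le\varepsilon$.*

*Then $\Xi$ and the $T_S$ can be chosen so that, for every invariant $\mu$,*
$$\frac1{\#\mathfrak F}\sum_{x\in\mathfrak F}\beta_{\omega_\mu}(x)\le4\varepsilon.$$

**Proof.** Apply Lemma 2.8 to $K$ and $\varepsilon$. Then $|S^K|\ge|S|/2\ge|K|/2$. The elements $\alpha_s(x)$ and $\alpha_t(y)$ commute unless $t\in s\Lambda\Lambda^{-1}$. Hence the family is $\eta$-commuting with $\eta=4|\Lambda\Lambda^{-1}|/|K|$. Take $K$ so large that $2\eta^{1/3}\le\varepsilon$. Lemma 2.7 provides $T_S$ such that the average of $\beta^{\mathfrak A_S}_{\omega\circ T_S}(\alpha_s(x))$ over $\mathfrak F\times S^K$ is at most $3\varepsilon$.

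Write the tile of $\xi$ containing $e$ as $(s^{-1},S)$, with $s\in S$. Under $\mu$, the elements $c$ with $(c,S)\in\xi$ form an invariant point process, whose intensity is a multiple of Haar measure. By unimodularity, $s$ is therefore uniformly distributed in $S$, given $S$. In particular $s\in S^K$ with probability at least $1-\varepsilon$. In that case $x\in\mathfrak A_{s^{-1}S}$, and $\omega_\xi$ agrees with $\omega\circ T_S\circ\alpha_s$ on this algebra. Thus
$$\beta_{\omega_\xi}(x)\le\beta^{\mathfrak A_S}_{\omega\circ T_S}(\alpha_s(x)).$$
Otherwise $\beta_{\omega_\xi}(x)\le1$. Now apply Lemma 2.9. $\square$

**Proof of Theorem 2.1.** Let $\mathcal E$ be the closure of the invariant factor states. It is compact and contains every invariant pure state. Let $\omega$ be an invariant factor state and $\mathfrak F$ a finite set of local self-adjoint contractions annihilated by $\omega$.

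We verify the hypothesis of Proposition 2.11 with $\rho=\varphi$, taking $f(\varphi)$ to be the average of $|\varphi(\alpha_s(x))|$. For fixed $x\in\mathfrak F$ and $s\in S^K$,
$$\int|\varphi(\alpha_s(x))|\,d\nu(\varphi)=\langle\Omega,z\,\pi_\omega(\alpha_s(x))\Omega\rangle$$
for some contraction $z$ in the centre of $\pi_\omega(\mathfrak A_S)''$. This $z$ commutes with $\pi_\omega(\mathfrak A_{sK})$. By Lemma 2.5(i) and invariance, the right side is at most $\varepsilon$ once $K$ is large, uniformly in $S$ and $s$. Hence $\int f\,d\nu\le\varepsilon$.

Proposition 2.11 and Lemma 2.10 now give $\omega_\mu\in\mathcal E$ with $\beta_{\omega_\mu}(x)\le4\varepsilon\,\#\mathfrak F$ for all $x\in\mathfrak F$. The theorem follows from Lemma 2.4. $\square$

**Example 2.12.** If a local system has a unique tracial state, that state is an invariant factor state, and hence a limit of invariant pure states. Thus every local action on a UHF-algebra has invariant pure states, in contrast to Example 2.8 of [BKR]. The theorem also applies to every invariant extremal KMS state at finite inverse temperature. It applies as well to the Markov trace on the algebra of a two-sided sequence of Jones projections with the shift, since this trace is a factor state [Jon].

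**Example 2.13.** There is a norm-asymptotically abelian automorphism of a simple $C^*$-algebra whose only invariant state is a tracial factor state which is not pure. So locality cannot be weakened to asymptotic abelianness. The use of commutation relations to exclude invariant states follows Narnhofer and Thirring [NT].

First fix $q\in\mathbf T\setminus\{1\}$ and $\varepsilon>0$. We claim that the following holds for large $m$: if unitaries $w_1,\dots,w_m$ satisfy $w_jw_k=qw_kw_j$ for $j<k$, and a state takes the same value $c$ on all of them, then $|c|<\varepsilon$. Otherwise an ultraproduct gives an infinite such sequence with $c\ne0$. Let $b\ne0$ be a weak cluster point of the sequence in the cyclic representation. Then $w_jb^*=\bar q\,b^*w_j$, and hence $bb^*=\bar q\,b^*b$. This contradicts positivity.

Choose $m_r\ge2$ which works for $\varepsilon=1/r$ and all $q=e^{iN/r}$ with $1\le N\le r$. Divide the positive integers into consecutive intervals $I_r$ of length $m_r$. Define an odd function $\theta$ on $\mathbf Z$ by $\theta(4^k-4^j)=1/r$ for $j<k$ in $I_r$, with $\theta=0$ at all other positive integers. Let $\mathfrak A$ be the universal algebra generated by unitaries $u_n$, $n\in\mathbf Z$, with
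$$u_nu_l=e^{i\theta(l-n)}u_lu_n,$$
and let $\alpha(u_n)=u_{n+1}$. Since $\theta$ vanishes at infinity, $\alpha$ is asymptotically abelian.

Let $w=\prod u_n^{p_n}$ be a non-trivial ordered word, and put $N=\sum p_n^2$. Each point at which $\theta=1/r$ lies at distance at least $4^r$ from the rest of the support of $\theta$. So, for large $r$, the unitaries $\alpha^{4^j}(w)$, $j\in I_r$, satisfy the above relations with $q=e^{iN/r}$. Every invariant state therefore annihilates $w$ and equals the canonical trace. The same relations show that no such word is central. Hence $\mathfrak A$ is simple with a unique trace [Sla]. This trace is a factor state, and it is not pure.

We do not know whether integrable decay of the commutators would suffice in Theorem 2.1.

## 3 Density of invariant pure states in all invariant states

Call an invariant state $\omega_0$ of a local system *ample* if there is a compact $K_0\ni e$ with the following property. For every shape $S$ and every non-zero $a\in\mathfrak A_{S^{K_0}}$, the restriction of $\omega_0$ to the closed ideal of $\mathfrak A_S$ generated by $a$ has norm one.

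**Theorem 3.1.** *If a local system has an ample invariant state, then the invariant pure states form a dense $G_\delta$ in the set of all invariant states. This holds, in particular, if $\mathfrak A_S$ is simple for every shape $S$.*

**Proof.** Let $\omega_0$ be ample and let $\omega$ be any invariant state. Let $\mathfrak F\subseteq\mathfrak A_\Lambda$ be a finite set of self-adjoint contractions annihilated by $\omega$. Fix a shape $S$, and let $\nu$ be the central measure of $\omega_0|_{\mathfrak A_S}$.

By separability, $\mathfrak A_{S^{K_0}}$ has a countable set of non-zero elements which meets each of its non-zero closed ideals. By ampleness, for $\nu$-almost every $\varphi$ none of these elements lies in $\ker\pi_\varphi$. Then $\pi_\varphi$ is faithful on $\mathfrak A_{S^{K_0}}$. So the restriction of $\omega$ to this algebra extends to a state $\rho$ of $\mathfrak A_S$ which vanishes on $\ker\pi_\varphi$.

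If $K\supseteq\Lambda K_0$, then $\rho(\alpha_s(x))=0$ for all $x\in\mathfrak F$ and $s\in S^K$. Thus Proposition 2.11 applies to $\omega_0$ with $f=0$. It yields invariant states $\varphi$ with $\beta_\varphi$ arbitrarily small on $\mathfrak F$. Apply Lemma 2.4 with $\mathcal E$ the set of all invariant states.

If the $\mathfrak A_S$ are simple, every invariant state is ample, and one exists by amenability. $\square$

**Example 3.2.** Let $\Gamma$ act on $\bigotimes_\Gamma M_n$ by shifts, and let $C$ act at every site by the same continuous action on $M_n$. Then the pure states invariant under $\Gamma\times C$ are dense in all states with this invariance. The case $\Gamma=\mathbf Z^d$, $C=\{e\}$ is the question in [BKR].

With symmetry, finitely correlated states cannot give the result even on a chain. For spin $1/2$ and $C=SU(2)$, no invariant pure state has the split property between the two half-chains [Mat], whereas the approximating states of [FNW] do.

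**Example 3.3.** Let $A$ be any separable unital $C^*$-algebra, and let $\Gamma$ act by shifts on the minimal tensor product $\bigotimes_\Gamma A$. The invariant pure states are dense in the invariant states if and only if $A$ is prime.

Indeed, a prime $A$ has a pure state with faithful cyclic representation. Its finite tensor powers have the same two properties, so its infinite tensor power is ample with $K_0=\{e\}$. The converse follows from the argument of Remark 4.3 in [BKR].

**Example 3.4.** Let $\mathfrak C$ be the CAR algebra over $L^2(\mathbf R^d)$. Let $G$ be the translation group or the Euclidean group, with or without the gauge group $\mathbf T$. Then the invariant pure states of $\mathfrak C$ are dense in its invariant states.

The even subalgebra $\mathfrak A$ is local, and its algebras $\mathfrak A_S$ are simple [Stø]. Every translation invariant state of $\mathfrak C$ is even ([BR], Example 5.2.21). So restriction identifies the invariant states of $\mathfrak C$ with those of $\mathfrak A$. By Theorem 3.1, it remains to show that an invariant $\varphi$ is pure whenever $\varphi|_{\mathfrak A}$ is pure.

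In that case the even part of $\pi_\varphi(\mathfrak C)'$ consists of scalars. If the odd part were non-zero, it would be spanned by a self-adjoint unitary $w$. The translations fix $w$ by connectedness. Then $\langle\Omega,(1+w)\pi_\varphi(\cdot)\Omega\rangle$ would be a translation invariant state which is not even, a contradiction.

Amenability cannot be omitted from Theorem 3.1. The obstruction resembles the Kesten–Stigum bound for Markov chains on trees.

**Proposition 3.5.** *Let $\Gamma$ be any countably infinite group and $n\ge2$. The invariant pure states of $\bigotimes_\Gamma M_n$ are dense in the invariant states if and only if $\Gamma$ is amenable.*

**Proof.** Sufficiency is Example 3.2. If $\Gamma$ is not amenable, Kesten's criterion [Kes] gives a finite symmetric set $\Delta$ whose averaging operator on $\ell^2(\Gamma)$ has norm $r<1$. Let $p\ne0,1$ be a projection at the site $e$. We claim that every invariant factor state $\omega$ satisfies
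$$\frac1{|\Delta|}\sum_{g\in\Delta}\omega(x\,\alpha_g(x))\le r\,\omega(x^2),\qquad x=p-\omega(p)1.\tag{6}$$
This condition is weak$^*$-closed. It fails for the equal mixture of two homogeneous product states taking the values $0$ and $1$ on $p$. So the claim suffices.

The commuting projections $\alpha_g(p)$ define an invariant measure on $\{0,1\}^\Gamma$. In its $L^2$-space, let $P$ be the average of the shifts over $\Delta$. For finite $\Lambda$ put $x_\Lambda=x-\mathbf E[x\mid\Lambda^c]$, where we condition on the coordinates outside $\Lambda$. By Lemma 2.5(i), $x_\Lambda\to x$ in $L^1$, and hence in $L^2$.

The vector $x_\Lambda$ is orthogonal to $\alpha_g(x)$ for $g\notin\Lambda$. The $k$-step transition probabilities of the random walk are at most $r^k$. Therefore $\langle x_\Lambda,P^kx\rangle=O(r^k)$. The Cauchy transform of the spectral measure of $P$ for the pair $(x_\Lambda,x)$ is thus analytic in $|z|>r$, so this measure is supported in $[-r,r]$. Letting $\Lambda$ increase, the same holds for the pair $(x,x)$. This proves (6). $\square$

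## 4 Locally normal states

Let $G$ be of type (G2), and let $U$ be a strongly continuous unitary representation of $G$ on a separable Hilbert space. Consider an increasing net of von Neumann algebras $\mathfrak M(O)$, indexed by the bounded open sets $O\subseteq\mathbf R^d$, with $\mathfrak M(\emptyset)=\mathbf C1$. Assume that it is covariant under $\alpha=\operatorname{Ad}U$ and that the algebras of disjoint sets commute. Let $\mathfrak M$ be the norm closure of their union. A state of $\mathfrak M$ is *locally normal* if it is normal on every $\mathfrak M(O)$.

We assume a weak form of the split property: each $\mathfrak M(O)$ lies in a type I factor which is contained in some $\mathfrak M(O')$.

**Theorem 4.1.** *Let $\omega$ be an invariant, locally normal factor state of $\mathfrak M$. For every bounded open $O$ and $\varepsilon>0$ there is an invariant, locally normal, pure state $\varphi$ with*
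$$\|(\varphi-\omega)|_{\mathfrak M(O)}\|<\varepsilon.$$
*If the algebras of open cubes are factors, the same holds for every invariant locally normal state $\omega$.*

**Proof.** Choose increasing type I factors $\mathfrak N_n$, each contained in a local algebra, such that every $\mathfrak M(O)$ lies in one of them. The set $\mathcal N$ of invariant locally normal states is complete in the metric $\sum_n2^{-n}\|(\varphi-\varphi')|_{\mathfrak N_n}\|$.

Take a countable set of local elements $y$ which contains matrix units for each $\mathfrak N_n$, and a strongly dense subset of the unit ball of $\mathfrak M(Q)$ for each rational open cube $Q$. Let $f_j$ be continuous probability densities on $G$ with compact supports shrinking to $e$, and put $y_j=\int f_j(g)\alpha_g(y)\,dg$. The translates of the $y_j$, together with $1$, generate a separable algebra $\mathfrak A$ on which $\alpha$ is strongly continuous. It is local for the net $\mathfrak A\cap\mathfrak M(O)$, and
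$$\mathfrak M(Q)\subseteq(\mathfrak A\cap\mathfrak M(O))''\qquad\text{whenever }\overline Q\subseteq O.\tag{7}$$
Hence $\mathfrak A$ and $\mathfrak M$ have the same weak closure in every locally normal representation. A locally normal state is therefore pure, or a factor state, exactly when its restriction to $\mathfrak A$ is.

For $\varphi\in\mathcal N$, invariance gives $\varphi(y_j)=\varphi(y)$. So convergence on $\mathfrak A$ within $\mathcal N$ implies convergence on the matrix units of each $\mathfrak N_n$. Density matrices which converge entrywise to a density matrix converge in trace norm. Thus the metric topology of $\mathcal N$ is the weak$^*$-topology induced by $\mathfrak A$.

The maps $T_\zeta$ of Section 2 extend to $\mathfrak M$ by the same formula, and they preserve local normality. Averaging over $\zeta$ also preserves it, by monotone convergence. So if $\omega\in\mathcal N$, the states $\omega_\mu$ and $\omega^{(n)}$ belong to $\mathcal N$. The proof of Theorem 2.1 now applies with $\mathcal E$ the closure in $\mathcal N$ of its factor states, which is a Baire space. This proves the first statement.

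For the second, we show that every $\omega\in\mathcal N$ is ample. Let $K_0$ be the product of $C$ with the closed ball of radius $2$. Let $S=[0,L)^d\times C$ with $S^{K_0}\ne\emptyset$, and put $Q=(1,L-1)^d$. Take $0\ne a\in\mathfrak A_{S^{K_0}}\subseteq\mathfrak M(Q)$. Let $z$ be the central support of $\pi_\omega(a)$ in $\pi_\omega(\mathfrak A_S)''$. By (7), the map $y\mapsto(1-z)\pi_\omega(y)$ is a normal homomorphism of the factor $\mathfrak M(Q)$. It annihilates $a$, so it is zero and $z=1$. The proof of Theorem 3.1 now applies with $\mathcal E=\mathcal N$. $\square$

**Example 4.2.** For the continuous Bose gas, $\mathfrak M(O)$ is the algebra of all bounded operators on the Fock space over $L^2(O)$. Hence every locally normal state invariant under Euclidean motions and gauge transformations is a local norm limit of locally normal pure states with the same invariance.

**Example 4.3.** In a relativistic quantum field theory, let $\mathfrak M(O)$ be the algebra of the causal completion of the time-zero region $O$. The split assumption follows from the energy nuclearity condition of [BW]. In such a theory every homogeneous locally normal phase, thermal or not, agrees with a homogeneous locally normal pure state to any prescribed accuracy on any bounded region. The invariance here is spatial. The theorem makes no assertion about stationarity in time or about the energy density of the pure state.
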